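# Symplectic nilradicals of parabolic subalgebras: a short proof without cohomology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cagliero and del Barco classified the symplectic nilradicals of parabolic subalgebras of split real simple Lie algebras, using Kostant's theorem on their cohomology. We give a short proof that uses only root systems and $\mathfrak{sl}_2$-strings. The main point is that if the highest root is a sum of two roots of the nilradical in two different ways, then the highest root vector lies in the kernel of every closed 2-form. We obtain a necessary and sufficient condition, valid with any abelian direct summand. One entry of the original list turns out not to occur.

## 1. Introduction

An alternating 2-form $\omega$ on a real Lie algebra is *closed* if

$$\omega([x,y],z)+\omega([y,z],x)+\omega([z,x],y)=0\quad\text{for all }x,y,z. \tag{1}$$

The algebra is *symplectic* if it carries a nondegenerate closed 2-form.

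Let $\mathfrak g$ be a split real simple Lie algebra with highest root $\theta$ and simple roots $\alpha_1,\dots,\alpha_n$, numbered as in [Bo]. We treat type $B_2$ as $C_2$. Fix a set $S$ of simple roots, which we identify with the set of their indices. Let $\deg\gamma$ be the sum of the coefficients of $\gamma$ at the simple roots in $S$; this is a linear function of $\gamma$. Put

$$\mathfrak n=\bigoplus_{\deg\gamma>0}\mathfrak g_\gamma,\qquad \mathfrak n'=[\mathfrak n,\mathfrak n],\qquad k=\deg\theta .$$

Up to conjugacy, these $\mathfrak n$ are all the nilradicals of parabolic subalgebras of $\mathfrak g$.

**Theorem.** *Let $s\ge0$. The Lie algebra $\mathbb R^s\oplus\mathfrak n$ is symplectic if and only if its dimension is even and one of the following holds.*

- **(a)** *$k\le1$; that is, $S$ is empty or consists of one simple root with coefficient $1$ in $\theta$. In this case $\mathfrak n$ is abelian.*
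- **(b)** *$(\mathfrak g,S)=(A_{p+q},\{p,p+1\})$ with $p,q\ge1$, and $p=1$ or $q=1$ or $p=q=2$.*
- **(c)** *$(\mathfrak g,S)=(B_3,\{3\})$.*
- **(d)** *$(\mathfrak g,S)=(C_n,\{n-1\})$ with $n=2,3,4$.*
- **(e)** *$(\mathfrak g,S)=(C_2,\{1,2\})$.*

### Previous work

Del Barco [dB] settled the case of Borel subalgebras of classical type. She showed, by a separate computation in each type, that outside small rank every closed 2-form has the highest root vector in its kernel.

The general classification, for $s\le1$, is the main theorem of Cagliero and del Barco [CdB, Theorem 4.7]. Theirs is the only earlier proof known to me. It develops an obstruction for the irreducible submodules of $H^2(\mathfrak n)$ in terms of "accurate" filtrations. It then combines this obstruction with Kostant's description [K1] of the highest weight vectors of $H^2(\mathfrak n)$. The resulting candidates are treated by a dimension count, a second application of the obstruction in type $C_3$, and a quoted result in type $G_2$.

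Related classifications cover nilpotent Lie algebras attached to graphs [PT] and, recently, to quivers [M, Z]. These do not include general parabolic nilradicals.

### What is new

The contribution of this note is the proof. A single direct argument, Lemma 1, which is the same in all types, replaces both the obstruction theory of [CdB] and Kostant's theorem. It needs no cohomology groups, filtrations or decomposition into irreducible modules. An inspection of the root systems then leaves five families, and one inequality decides all of them.

The statement is also slightly sharper than that of [CdB]. It allows any $s$. Cases (a)–(e) are items (1)–(6) of their theorem, while their item (7), of type $D_4$, does not occur (see §5).

### Standard facts used

We use the tables of root systems in [Bo], the rule $[\mathfrak g_\mu,\mathfrak g_\nu]=\mathfrak g_{\mu+\nu}$ when $\mu,\nu,\mu+\nu$ are roots, and the following three facts.

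- **(R1)** If $\gamma\ne\theta$ is a positive root, then $\langle\gamma,\theta^\vee\rangle\in\{0,1\}$ [Bo, VI, §1.8].
- **(R2)** The sum of the simple roots in a nonempty connected subdiagram of the Dynkin diagram is a root [Bo, VI, §1.6].
- **(R3)** Let $u\in\mathfrak g_\mu$ and $f\in\mathfrak g_{-\mu}$ satisfy $[u,f]=\mu^\vee$. If $x\in\mathfrak g_\gamma$ for a root $\gamma\ne\pm\mu$, then $[f,[u,x]]=bx$ with $b\ge0$. Precisely, $b=j(i+1)$ if the $\mu$-string through $\gamma$ is $\gamma-i\mu,\dots,\gamma+j\mu$ [H, §25].

We also record an immediate consequence of (1):

$$\omega([x,y],z)=0\quad\text{whenever $z$ commutes with $x$ and $y$.} \tag{2}$$

In particular, the centre of a Lie algebra is orthogonal to its derived algebra for every closed 2-form.

## 2. The obstruction

A *splitting* is an unordered pair of positive roots with sum $\theta$. Call it *inner* if both roots have positive degree, that is, if both are roots of $\mathfrak n$.

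We recall the classical Heisenberg subalgebra attached to $\theta$ (see, for example, [K2, §1]). Let

$$\Gamma=\{\mu>0:\langle\mu,\theta^\vee\rangle=1\},\qquad V=\bigoplus_{\mu\in\Gamma}\mathfrak g_\mu .$$

By (R1), both members of a splitting lie in $\Gamma$. Conversely, if $\mu\in\Gamma$, then $\theta-\mu=-s_\theta(\mu)$ is another element of $\Gamma$. So the splittings partition $\Gamma$. Again by (R1), a sum of two elements of $\Gamma$ is a root only if it equals $\theta$.

Fix $0\ne e\in\mathfrak g_\theta$. For the $i$-th splitting choose root vectors $u_i,v_i$ with

$$[u_i,v_i]=e .$$

These vectors form a basis of $V$, and vectors from different splittings commute.

**Lemma 1.** *If there are at least two inner splittings, then $\omega(\mathfrak n,e)=0$ for every closed 2-form $\omega$ on $\mathfrak n$.*

*Proof.* Let $y\in V\cap\mathfrak n$ be a root vector. Some inner splitting, say the $i$-th, does not contain the root of $y$. Then $y$ commutes with $u_i,v_i\in\mathfrak n$, so (2) gives

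$$\omega(V\cap\mathfrak n,\,e)=0\quad\text{for every closed 2-form $\omega$ on }\mathfrak n. \tag{3}$$

By (R1), it remains to prove $\omega(x,e)=0$ for a root vector $x\in\mathfrak n$ whose root is orthogonal to $\theta$. The operator $\operatorname{ad}x$ preserves $V$ and kills $e$. By the Jacobi identity it therefore lies in $\mathfrak{sp}(V)$, for the symplectic form given by the bracket $V\times V\to\mathbb Re$. Hence it kills the dual bivector $\sum_i u_i\wedge v_i$. That is,

$$\sum_i T_i=0,\qquad\text{where }\ T_i=[x,u_i]\wedge v_i+u_i\wedge[x,v_i]. \tag{4}$$

We claim that each $T_i$ lies in $\Lambda^2\mathfrak n$ and that

$$\omega(T_i)=c_i\,\omega(x,e),\qquad\text{with } c_i\ge0 \text{ always, and } c_i=1\text{ for inner splittings.}$$

Applying $\omega$ to (4) then gives $\omega(x,e)=0$. To prove the claim, fix $i$ and drop it from the notation.

*If the splitting is inner,* the claim is identity (1) for the triple $u,v,x$.

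*If it is not inner,* replace $(u,v)$ by $(v,-u)$ if necessary, so that the root $\mu$ of $u$ has degree $0$. Then the root of $v$ has the maximal degree $k$, so $v\in\mathfrak n$ and $[x,v]=0$. Thus

$$T=y\wedge v,\qquad\text{where } y=[x,u]\in V\cap\mathfrak n .$$

Choose $f\in\mathfrak g_{-\mu}$ with $[u,f]=\mu^\vee$, and put $a=\langle\theta,\mu^\vee\rangle>0$. The vector $[f,e]$ is a multiple of $v$, and $[u,[f,e]]=[\mu^\vee,e]=ae$. Hence $[f,e]=av$. By (R3), $[f,y]=-bx$ with $b\ge0$.

Since $\deg\mu=0$, the operator $\operatorname{ad}f$ is a derivation of $\mathfrak n$. So the form

$$\omega([f,\cdot\,],\cdot\,)+\omega(\,\cdot\,,[f,\cdot\,])$$

is closed: it is the derivative at $\tau=0$ of the pullback of $\omega$ by the automorphisms $\exp(\tau\operatorname{ad}f)$. Applying (3) to this form gives

$$0=\omega([f,y],e)+\omega(y,[f,e])=-b\,\omega(x,e)+a\,\omega(T).$$

The claim holds with $c=b/a\ge0$. ∎

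## 3. Nilradicals with at most one inner splitting

**Lemma 2.** *Suppose that $k\ge2$ and that there is at most one inner splitting. Then $(\mathfrak g,S)$ appears in the following table.*

| Family | $(\mathfrak g,S)$ | Nonzero brackets in a basis of $\mathfrak n$ | $\dim\mathfrak n'$ | $\dim\mathfrak n/\mathfrak n'$ |
|---|---|---|---|---|
| A | $(A_{p+q},\{p,p+1\})$, $p,q\ge1$ | $[x_i,y_j]=z_{ij}$ for $i\le p$, $j\le q$ | $pq$ | $p+q$ |
| B | $(B_n,\{n\})$, $n\ge3$ | $[x_i,x_j]=z_{ij}$ for $i<j\le n$ | $n(n-1)/2$ | $n$ |
| C | $(C_{r+1},\{r\})$, $r\ge1$ | $[x_i,y_j]=z_{ij}=z_{ji}$ for $i,j\le r$ | $r(r+1)/2$ | $2r$ |
| C′ | $(C_{r+1},\{r,r+1\})$, $r\ge1$ | those of C, and $[x_i,t]=y_i$ | $r+r(r+1)/2$ | $r+1$ |
| G | $(G_2,\{1\})$ | $[x_1,x_2]=y$ and $[x_i,y]=z_i$ for $i=1,2$ | $3$ | $2$ |

*Proof.* **Type $A_n$.** The splittings are $\{\alpha_1+\dots+\alpha_j,\ \alpha_{j+1}+\dots+\alpha_n\}$ for $1\le j<n$. Exactly $\max S-\min S$ of them are inner. Since $|S|=k\ge2$, we get $S=\{p,p+1\}$.

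**Type $C_n$, $n\ge2$.** The splittings are $\{\epsilon_1-\epsilon_j,\ \epsilon_1+\epsilon_j\}$ for $2\le j\le n$. The inner ones are those with $j>\min S$. So $\min S\ge n-1$, and $S=\{n\}$ is excluded because it has $k=1$.

**Types $B_n$, $n\ge3$, and $D_n$, $n\ge4$.** Put $\delta_i=\deg\epsilon_i$, so that $\delta_1\ge\dots\ge\delta_{n-1}\ge|\delta_n|$. The splittings are $\{\epsilon_1+w,\ \epsilon_2-w\}$, where $w$ runs over $\pm\epsilon_3,\dots,\pm\epsilon_n$, together with $0$ in type $B$. Such a splitting is inner exactly when

$$-\delta_1<\deg w<\delta_2 .$$

We have $\delta_2>0$, since otherwise $S\subseteq\{1\}$ and $k\le1$. If $\delta_1>\delta_2$, then every $w$ with $\deg w\le0$ satisfies the condition, and there are at least two such $w$.

So $\delta_1=\delta_2$, and the condition is invariant under $w\mapsto-w$. Therefore no $w\ne0$ satisfies it, which means $\delta_1=\dots=\delta_{n-1}=|\delta_n|$. In type $B$ this gives $S=\{n\}$. In type $D$ it gives $S=\{n-1\}$ or $S=\{n\}$, and both have $k=1$.

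**Exceptional types.** In types $E_6,E_7,E_8,F_4,G_2$, the coefficients of $\theta$ are respectively

$$122321,\qquad 2234321,\qquad 23465432,\qquad 2342,\qquad 32 .$$

Exactly one simple root $\alpha_*$ is not orthogonal to $\theta$, namely $\alpha_2,\alpha_1,\alpha_8,\alpha_1,\alpha_2$ respectively.

For a connected subdiagram $J$ containing $\alpha_*$, let $\sigma_J$ be the sum of its simple roots. By (R1) and (R2), $\sigma_J\in\Gamma$, so $\{\sigma_J,\theta-\sigma_J\}$ is a splitting. It is inner exactly when $0<|J\cap S|<k$. Distinct $J$ give distinct splittings: $\sigma_J+\sigma_{J'}=\theta$ is impossible because $\theta$ has a coefficient at least $3$.

If $|S|=k$, then all elements of $S$ have coefficient $1$ in $\theta$, so $(\mathfrak g,S)=(E_6,\{1,6\})$. The paths from $\alpha_*$ to $\alpha_1$ and to $\alpha_6$ then give two inner splittings, a contradiction.

So $|S|<k$. For any $\beta\in S$, both the path from $\alpha_*$ to $\beta$ and the whole diagram give inner splittings. Hence this path is the whole diagram. This leaves $(G_2,\{1\})$ and $(F_4,\{4\})$. The latter has the two inner splittings

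$$2342=1111+1231=1121+1221 .$$

**The brackets.** In family A, take the matrix units above the diagonal blocks of sizes $p,1,q$. In family B, take $0\ne x_i\in\mathfrak g_{\epsilon_i}$. In family G, take root vectors $x_1,x_2$ for $\alpha_1$ and $\alpha_1+\alpha_2$.

For C and C′, put $n=r+1$ and realize $\mathfrak{sp}_{2n}$ as the quadratic forms in $P_1,\dots,P_n,Q_1,\dots,Q_n$, with the standard Poisson bracket $\{Q_i,P_i\}=1$. Take $x_i=P_iQ_n$, $y_i=P_iP_n$, $z_{ij}=P_iP_j$ and $t=P_n^2/2$. ∎

## 4. Proof of the theorem

### Necessity

Let $\omega$ be a symplectic form on $\mathbb R^s\oplus\mathfrak n$. The dimension is then even, and we may assume $k\ge2$. By (2), $\omega(\mathfrak n',\mathbb R^s)=0$.

If there were two inner splittings, then $e$ would lie in $\mathfrak n'$, and by Lemma 1 it would lie in the kernel of $\omega$. So $\mathfrak n$ is in the table of Lemma 2.

In each family $\omega(\mathfrak n',\mathfrak n')=0$. Indeed, the $z$'s are central, so they are orthogonal to $\mathfrak n'$ by (2). This leaves only the values $\omega(y_i,y_j)$ in family C′. There, identity (1) for $x_i,t,y_j$ gives

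$$\omega(y_i,y_j)=\omega(z_{ij},t).$$

The left side is skew in $i,j$ and the right side is symmetric, so both vanish.

Thus $\mathfrak n'$ is orthogonal to $\mathbb R^s\oplus\mathfrak n'$. Since $\omega$ is nondegenerate, it embeds $\mathfrak n'$ in $(\mathfrak n/\mathfrak n')^*$, and so

$$\dim\mathfrak n'\le\dim\mathfrak n/\mathfrak n'.$$

(This is a variant of the standard count in [CdB, Lemma 2.1].) By the table, the inequality says:

- in family A, $(p-1)(q-1)\le1$;
- in family B, $n=3$;
- in family C, $r\le3$;
- in family C′, $r=1$.

It fails in family G. These are exactly cases (b)–(e).

### Sufficiency

Case (a) is clear. In the other cases, write the dual basis with upper indices, write $t^*$ for the covector dual to $t$, and omit wedge signs. Define a 2-form $\omega_0$ as follows. The forms for A and B are of the kind used for graphs in [PT], and those for C are adapted from [CdB].

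| Case | $\omega_0$ |
|---|---|
| A, $p=1$ | $\sum_j z^{1j}y^j$ |
| A, $q=1$ | $\sum_i z^{i1}x^i$ |
| A, $p=q=2$ | $z^{11}x^1+z^{12}y^2+z^{22}x^2+z^{21}y^1$ |
| B, $n=3$ | $z^{12}x^1+z^{23}x^2+z^{13}x^3$ |
| C, $r=1$ | $z^{11}y^1$ |
| C, $r=2$ | $(z^{11}x^2+z^{12}x^1)+z^{22}y^2$ |
| C, $r=3$ | $(z^{12}x^3+z^{13}x^2+z^{23}x^1)+\sum_i z^{ii}y^i$ |
| C′, $r=1$ | $z^{11}x^1+y^1t^*$ |

Condition (1) says $d\omega=0$, where $d$ is the antiderivation given on covectors by $d\xi(x,y)=-\xi([x,y])$. Each term outside parentheses has the form $\xi\eta$, where $d\eta=0$ and $d\xi$ is divisible by $\eta$. Such a term is closed.

In family C we have $dz^{ii}=-x^iy^i$, and $dz^{ij}=-x^iy^j-x^jy^i$ for $i\ne j$. So the two sums in parentheses have differentials

$$-x^1y^1x^2-x^2y^1x^1\qquad\text{and}\qquad-\sum_{\{i,j,l\}=\{1,2,3\}}x^iy^jx^l .$$

Both vanish because $x^iy^jx^l=-x^ly^jx^i$. Hence $\omega_0$ is closed.

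No basis covector occurs twice in $\omega_0$, and every basis covector that is not closed occurs in it. If $\dim(\mathbb R^s\oplus\mathfrak n)$ is even, the unused basis covectors, including those of $\mathbb R^s$, are therefore closed and even in number. Call them $\eta_1,\dots,\eta_{2m}$. Then

$$\omega_0+\eta_1\eta_2+\dots+\eta_{2m-1}\eta_{2m}$$

is closed. It is nondegenerate because every basis covector occurs in it exactly once. ∎

## 5. The entry of type $D_4$

Item (7) of [CdB, Theorem 4.7] is $(D_4,\{3,4\})$. Here $\theta$ has the two inner splittings $\{\epsilon_1\pm\epsilon_4,\ \epsilon_2\mp\epsilon_4\}$, so no $\mathbb R^s\oplus\mathfrak n$ is symplectic.

In the notation of [CdB], the brackets are $[X_i,Y_j]=-[X_j,Y_i]=Z_{ij}$ for $i<j\le3$, and the form proposed on $\mathbb RU_1\oplus\mathfrak n$ is

$$Z^{12}X^3+Z^{13}X^2+Z^{23}X^1+Y^1Y^2+Y^3U^1 .$$

This form is not closed. On the triple $X_1,Y_2,X_3$, the left side of (1) equals $\omega(Z_{12},X_3)+\omega(Z_{23},X_1)=2$. The entry is in fact also ruled out by [CdB, Proposition 4.5], which requires the two roots of $S$ to be adjacent.

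Their Theorem 4.7 is stated as a necessary condition, so it remains true as stated. It follows from the theorem above by taking $s=0,1$.
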